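# Normal diffusion and exponential recurrence in the embedding map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bailout embedding of the standard map models inertial particles in a two-dimensional incompressible flow. Its transport properties have so far been inferred from simulations. We derive them rigorously in an explicit, unbounded region of the inertia parameter $\alpha$ and the dissipation parameter $\gamma$, namely $\alpha\ge2.8$, $\alpha e^{-\gamma}\ge2.53$, for every nonlinearity $0\le K\le2$. This region contains the point used by Thyagu and Gupte to illustrate normal diffusion. Throughout it, one invariant measure describes almost every orbit, and recurrence times have exponentially bounded tails. A particle cloud has bounded drift and covariance $n\Sigma+O(1)$ with $\Sigma$ positive definite, and its rescaled paths converge to Brownian motion. We also find a larger region free of periodic attractors, and infinitely many windows of ballistic transport for aerosols.

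## I. INTRODUCTION

How far a pollutant or nutrient spreads in a flow depends on whether its carriers diffuse, fly or remain trapped. Particles of finite size do not follow the fluid, and their dynamics is dissipative even when the flow is incompressible. Bailout embedding maps [1] are among the simplest models of this effect.

Thyagu and Gupte mapped the periodic, structured and mixing regimes of the embedded standard map [2]. They then related these regimes to transport [3], by fitting the variance of a cloud to $Dn^\eta$ over 3000 iterations. In the mixing regime they found $\eta$ near one and exponential recurrence statistics. Das and Gupte carried the numerical programme to the three-dimensional ABC map [4]. A finite-time fit cannot exclude a small attracting island, which may change the asymptotic exponent. We know of no proof of normal diffusion for these embeddings at any parameter value.

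General results do not settle the matter. The theorems of Chernov [5] and of Baladi and Gouëzel [6] on piecewise hyperbolic maps assume bounds on the complexity of the discontinuities. They yield finitely many physical measures, and leave uniqueness and positivity of the diffusion coefficient to be checked. For the standard map itself, Blumenthal, De Simoi and Zhang [7] prove a diffusion limit as the nonlinearity tends to infinity.

We work at fixed parameters, including $K=2$, where the fluid has elliptic islands. Three features of the embedding make this possible. Inertia stretches both configuration directions. The horizontal discontinuities lie where the stretching is strong. Finally, orbits can be steered by rounding a real control sequence to integers.

We use variation estimates in the style of Ref. [8], coupling of densities on unstable leaves [9], and a comparison of nearby leaves related to that of Ref. [10]. Recovering an orbit from its windings by a Green function is an idea of Percival and Vivaldi [11]. No step relies on simulation.

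## II. DYNAMICAL REGIMES AND PHASE DIAGRAM

Let $0\le K\le2$ and $\gamma>0$, and set
$$q=e^{-\gamma},\qquad p=\alpha q,\qquad b=p-q,\qquad f(y)=\frac K{2\pi}\sin2\pi y .$$
The fluid map is $M(x,y)=(x+f(y),\,x+y+f(y))$. The particle has position $r_n=(x_n,y_n)$ in $Q=[-1,1)^2$ and detachment $\delta_n\in\mathbb R^2$, with
$$r_{n+1}=M(r_n)+\delta_n-m_n,\qquad \delta_{n+1}=b\,r_{n+1}+q\,\delta_n. \tag{1}$$
The *winding* $m_n\in2\mathbb Z^2$ returns the position to $Q$. This is Eq. (4) of Ref. [3] with the periodic boundary conditions stated there. We take the reduced position in the update of $\delta$, and define the position in the cover space as
$$R_n=r_n+m_0+\dots+m_{n-1}.$$
All results refer to this convention.

We write $|\cdot|$ for the maximum norm. With $\delta_*=|\alpha-1|/(e^\gamma-1)$, the box $\Omega=Q\times[-\delta_*,\delta_*]^2$ is forward invariant, and $|\delta_n|\le\delta_*+q^n|\delta_0|$. A *cloud* is a probability density on $Q\times\mathbb R^2$ with bounded support and bounded variation, such as the uniform density on a box.

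**Theorem.** *Suppose that*
$$\alpha\ge2.8,\qquad \alpha e^{-\gamma}\ge2.53. \tag{2}$$

*(a) There is an invariant probability measure $\mu$ that gives the time averages of continuous functions along Lebesgue-almost every orbit. Cloud averages of Lipschitz functions converge exponentially to their $\mu$-averages. The position marginal of $\mu$ has a density bounded away from zero on $Q$.*

*(b) Let $O$ be open with $\mu(O)>0$. For every cloud, and for $\mu$, the probability of avoiding $O$ for $n$ steps is at most $Ce^{-cn}$, with $c>0$.*

*(c) There is a positive definite matrix $\Sigma$ such that every cloud satisfies*
$$\langle R_n\rangle=O(1),\qquad \operatorname{Cov}(R_n)=n\Sigma+O(1).$$
*The paths $R_{\lfloor nt\rfloor}/\sqrt n$ converge in law to Brownian motion with covariance $\Sigma$.*

The normal-diffusion example $(\alpha,\gamma)=(2.8,0.1)$ of Ref. [3] has $p=2.5335\ldots$, so it satisfies (2). The theorem is proved in Secs. III–VI.

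Periodic attractors can be excluded in a larger region by a small-gain argument. Put $P(z)=z^2-(1+p)z+q$. For $\alpha>1$ its roots satisfy $\lambda>1>\lambda'>0$.

**Proposition 1.** *Suppose that $\alpha>1$ and $|P(z)|^2>K|z-p||z-q|$ on $|z|=1$. Then every periodic orbit has two multipliers inside the unit circle and two outside. The hypothesis holds whenever $\alpha\ge1+e^\gamma$.*

*Proof.* Let $z$ act as the time shift, and let $c_n=f'(y_n)$. A tangent solution with position components $(\xi,\psi)$ satisfies
$$P(z)\xi=(z-q)(c\psi),\qquad P(z)\psi=(z-q)(\xi+c\psi).$$
Hence $P(z)^2\psi=z(z-p)(z-q)(c\psi)$. A multiplier of modulus one gives a solution that is periodic up to a phase. Parseval's identity and $|c_n|\le K$ force this solution to vanish. The same holds with $tc$ in place of $c$, for $0\le t\le1$. The count of multipliers is therefore that for $c=0$.

For the last claim put $s=|z-1|^2$, $U_1=|z-p|^2=(p-1)^2+ps$ and $U_2=|z-q|^2=(1-q)^2+qs$. If $p\ge1+q$, then
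$$|P|^2-U_1-U_2=2(p-1)(1-q)+(1+pq-4q)s+qs^2\ \ge\ q(\tfrac74-2q).$$
This suffices when $q<7/8$. When $q\ge7/8$ the right side exceeds $-1/4$, while
$$U_1\ge\tfrac{15}8U_2+0.73>(\sqrt{U_2}+\tfrac12)^2 .$$
In both cases $|P|^2>2\sqrt{U_1U_2}$. ∎

## III. STRETCHING AND CUTTING IN THE MIXING REGIME

We assume (2) until the theorem is proved. The letters $C,c$ denote positive constants and $\theta,\vartheta$ denote constants in $(0,1)$. Their values may change from line to line.

### A. Slopes

Consider a surface $\delta=\varphi(r)$ with slope $S=D\varphi$. In the coordinates $(y-x,y)$ write
$$DM=\begin{pmatrix}0&1\\-1&\tau\end{pmatrix},\qquad S=\begin{pmatrix}a&-u\\v&d\end{pmatrix},\qquad \tau=2+K\cos2\pi y\in[0,4].$$
Put $\bar u=1-u$ and $\bar v=1-v$. Positions on the surface are mapped with derivative $G=DM+S$, whose determinant is
$$\Delta_\tau=a(d+\tau)+\bar u\bar v .$$
The image surface has slope $\Phi_\tau(S)=pI-qE$, where
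$$E=DM\,G^{-1}=\frac1{\Delta_\tau}\begin{pmatrix}\bar v&a\\-(d+\tau v)&\bar u+\tau a\end{pmatrix}.$$
Its entries are
$$a'=p-\frac{q\bar v}{\Delta_\tau},\quad d'=p-\frac{q(\bar u+\tau a)}{\Delta_\tau},\quad u'=\frac{qa}{\Delta_\tau},\quad v'=\frac{q(d+\tau v)}{\Delta_\tau}. \tag{3}$$

**Lemma 1.** *There is a nonempty compact set $\mathcal S$ of slopes, mapped into itself by every $\Phi_\tau$, and a number $\theta_0\in[0.9995,1)$, with the following properties for $S\in\mathcal S$ and $\tau\in[0,4]$.*

*(i) If $(x,y)=G^{-1}(X,Y)$ in the original coordinates, with $|X|\le1.48$ and $|Y|\le1$, then*
$$|x|\le0.74\,\theta_0,\qquad (1.165+0.535\tau)\,|y|\le1 .$$

*(ii) $E$ has norm at most $\theta_0$ in the maximum norm of the coordinates $(y-x,y)$.*

*Proof.* Define two compact sets $\mathcal B_0,\mathcal B_4$ by the common conditions
$$a,d\le p,\qquad v\ge p-a,\qquad \min(u,v)\ge\frac{p-d}{4.54},\qquad d\le a+0.08, \tag{4}$$
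and by the bounds below. The figures in brackets use $p\ge2.53$.

| | $a\ge$ | $d\ge$ | $u\le$ | $v\le$ |
|---|---|---|---|---|
| $\mathcal B_0$ | $0.941p$ (2.38) | $0.93p$ (2.35) | 0.48 | 0.38 |
| $\mathcal B_4$ | $0.976p$ (2.469) | $0.745p$ (1.884) | 0.17 | 0.25 |

Note that $pI\in\mathcal B_0$. Also, (4) gives
$$\bar u,\bar v\le(d+2.01)/4.54, \tag{5}$$
and the right side is below $0.858$ at $d=1.884$.

*Invariance.* We claim that $\Phi_j(\mathcal B_0\cup\mathcal B_4)\subset\mathcal B_j$ for $j=0,4$. The table and (5) give, on both sets,
$$\Delta_0/\bar v\ge6.1,\qquad \Delta_0/\bar u\ge5.4,\qquad \Delta_4/\bar v\ge15.3,\qquad (\bar u+4a)/\Delta_4\le0.714 .$$
Since $q\le p/2.8$, the required bounds on $a'$ and $d'$ follow from (3).

For $\tau=0$ we have $u'\le q/d\le0.48$ and $v'\le q/a\le0.38$. For $\tau=4$ we have $u'\le1/(d+4)\le0.17$ and
$$v'\le\frac{\min(1/2.8,\,1/p)}{0.941}\cdot\frac{p+1.52}{p+4}\le0.25,$$
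the middle expression being largest at $p=2.8$.

Conditions (4) persist because $d+\tau v\ge\bar v$ and $\bar u+\tau a\le4.54\min(a,d+\tau v)$. For $\tau=4$ the latter uses $4.54(d+4v)\ge0.54d+4p$. Finally $d'-a'\le qu/(ad)<0.08$. This proves the claim.

Now let $\Pi(S)=(1,a,d,u,v,\Delta_0)$. Define $\mathcal S$ as the set of $S$ for which $\Pi(S)$ lies in the convex hull of $\Pi(\mathcal B_0\cup\mathcal B_4)$. Since $\det E=1/\Delta_\tau$,
$$\Delta_0'=p(a'+d'-p)+1-u'-v'+q^2/\Delta_\tau .$$
Together with (3), this shows that $\Delta_\tau\,\Pi(\Phi_\tau S)$ is linear in $\Pi(S)$ and affine in $\tau$. The claim therefore implies $\Phi_\tau\mathcal S\subset\mathcal S$ for all $\tau\in[0,4]$.

*Inequalities.* With $h=d+\tau-\bar v>0$, inversion of $G$ gives
$$\Delta_\tau x=hX+(a+\bar u-h)Y,\qquad \Delta_\tau y=(a+\bar v)Y-\bar vX .$$
By compactness, (i) follows once the following three quantities are shown to be positive:
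$$F_+=1.48\Delta_\tau-0.96h-2(a+\bar u),\qquad F_-=1.48\Delta_\tau-4.96h+2(a+\bar u),$$
$$F_y=\Delta_\tau-(1.165+0.535\tau)(a+2.48\bar v).$$
They are linear in $\Pi(S)$ and affine in $\tau$, so it suffices to check $\mathcal B_0\cup\mathcal B_4$ at $\tau=0,4$. Moreover $F_+$ increases with $\tau$, and $F_-\ge F_+$ at $\tau=0$. The remaining cases are listed below, with the corner at which each lower bound is taken.

| Quantity | Set | Corner $(a,d,\bar u,\bar v)$ | Lower bound |
|---|---|---|---|
| $F_+$, $\tau=0$ | $\mathcal B_0$ | (2.38, 2.35, 1, 0.62) | 0.77 |
| $F_+$, $\tau=0$ | $\mathcal B_4$ | (2.469, 1.884, 0.858, 0.75) | 0.09 |
| $F_-$, $\tau=4$ | both | (2.38, 2.46, 0.52, 0.62) | 0.06 |
| $F_y$, $\tau=0$ | $\mathcal B_0$ | (2.38, 2.35, 0.52, 1) | 0.45 |
| $F_y$, $\tau=0$ | $\mathcal B_4$ | (2.469, 1.884, 0.83, 0.858) | 0.008 |
| $F_y$, $\tau=4$ | $\mathcal B_4$ | (2.469, 1.884, 0.83, 0.858) | 0.04 |

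The corners are found by monotonicity. In the rows containing $0.858$, first substitute (5) for that variable, after which the expression increases with $d$. The quantity $F_-$ is clearly positive if $1.48a\ge4.96$. Otherwise substitute $d=a+0.08$, after which it increases with $a$, $\bar u$ and $\bar v$.

One case is left, $F_y$ at $\tau=4$ on $\mathcal B_0$. There (4) gives $a\ge\bar v+1.53$, so
$$F_y\ge3.045(\bar v+1.53)-7.6764\,\bar v>0.02 .$$

For (ii), the first absolute row sum of $E$ is below one because $F_y>0$. The second is below one because $(a-1)d>2.59>\bar u+4v$. ∎

By (i), $G^{-1}$ contracts $|\cdot|$ by a factor $0.86$. We measure increments of $\delta$ in the norm of (ii). The identity
$$\Phi_\tau(S)-\Phi_\tau(\tilde S)=qE(S-\tilde S)\tilde G^{-1}$$
then shows that $\Phi_\tau$ is a contraction. Let $S_0\in\mathcal S$ be the fixed point of $\Phi_2$. It is the invariant slope of the linear system obtained by setting $f=0$.

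### B. Leaves

A *leaf* is a smooth graph $\delta=\varphi(r)$ over all of $\mathbb R^2$ with slopes in $\mathcal S$. By Hadamard's global inverse theorem, $T_\varphi=M+\varphi$ is a diffeomorphism of the plane. A step with winding $m$ sends the leaf to
$$\varphi_m(r)=pr+qm-qM\big(T_\varphi^{-1}(r+m)\big).$$
The derivative of $M\circ T_\varphi^{-1}$ is $E$, so $\sup|\varphi_m-\tilde\varphi_m|\le\theta\sup|\varphi-\tilde\varphi|$. The contraction of $\Phi_\tau$ gives
$$\operatorname{Lip}(D\varphi_m)\le\theta\operatorname{Lip}(D\varphi)+C .$$
For leaves with uniformly Lipschitz slopes it also gives
$$\sup|D\varphi_m-D\tilde\varphi_m|\le\theta\sup|D\varphi-D\tilde\varphi|+C\sup|\varphi-\tilde\varphi| .$$

Call $m$ *allowed* if $|T_\varphi(r)-m|\le2$ for some $r\in Q$. Let $\mathcal L$ consist of the leaves reached by finitely many allowed steps from the planes $\delta=S_0r+\sigma$, $|\sigma|\le H$. We take $H$ so large that these planes cover $\Omega$ and the clouds under discussion.

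An allowed step satisfies $|\varphi_m(0)|\le q|\varphi(0)|+C$, so only finitely many windings occur. Each of them moves the plane $\delta=S_0r$ by a bounded amount. Hence $\mathcal L$ has finite $C^1$ diameter and uniformly Lipschitz slopes. Two leaves undergoing the same $n$ steps satisfy
$$\|\varphi_n-\tilde\varphi_n\|_{C^1}\le C\theta^n\|\varphi-\tilde\varphi\|_{C^1}. \tag{6}$$

### C. Densities

A *pair* $(\varphi,\rho)$ consists of $\varphi\in\mathcal L$ and a function $\rho$ of bounded variation on $\mathbb R^2$ that vanishes outside $Q$. It represents a measure on the leaf, possibly signed. One step pushes $\rho$ forward by $T_\varphi$ to a density $\varrho$, and cuts it into the pairs $(\varphi_m,\rho_m)$ with $\rho_m=1_Q\,\varrho(\cdot+m)$. Define
$$V(\rho)=0.74\,\theta_0\int|\partial_x\rho|+\int\frac{|\partial_y\rho|}{1.165+0.535\,\tau(y)} .$$
This is equivalent to the usual variation, and $\|\rho\|_1\le CV(\rho)$.

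**Lemma 2.** $\sum_mV(\rho_m)\le\theta_0V(\rho)+C\|\rho\|_1$.

*Proof.* The chain rule, Lemma 1(i) and the Lipschitz bound on the Jacobian give
$$1.48\int|\partial_x\varrho|+\int|\partial_y\varrho|\le V(\rho)+C\|\rho\|_1 .$$
For a function $g$ of one variable, $|g(0^-)|+|g(0^+)|$ is at most its variation on $(-\frac14,\frac14)$ plus $4\int_{-1/4}^{1/4}|g|$. Up to $C\|\rho\|_1$, vertical cuts therefore at most double $\int|\partial_x\varrho|$. Horizontal cuts at most double the part of $\int|\partial_y\varrho|$ lying within $\frac14$ of a cut. There $\tau\ge2$, so the doubled weight is at most $2/2.235<0.9$. Elsewhere the weight is below $0.86$. ∎

### D. Steering

The next lemma is the source of both uniqueness and nondegeneracy.

**Lemma 3.** *For each $\varepsilon>0$ there are $N$ and $\varepsilon'>0$ with the following property. On every leaf in $\mathcal L$, every square of side $\varepsilon$ in $Q$ contains three points whose orbits stay $\varepsilon'$ away from $\partial Q$ and have $m_n=0$ for $n\ge N$. Their total windings have the form $W$, $W+(2,0)$ and $W+(0,2)$.*

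*Proof.* Call a point *good* if its orbit keeps a positive distance from $\partial Q$ and eventually stops winding. All margins and stopping times below are uniform in the leaf and in the location of the point.

Let $\mathcal R(w)$ be the class of rectangles in $\bar Q$ of width $1.48w$ that either have height $2w$, or have height $w$ and a side on $y=\pm1$.

*Step 1: every rectangle in $\mathcal R(1.35)$ contains a good point.*

The leaf descends from a plane of slope $S_0$ at some time $-k$. That plane is fixed by the linear system with a suitable bounded, constant, real winding. We can therefore extend the history to all negative times by using this winding and switching $f$ off before time $-k$. Every bounded solution with this history lies on the given leaf at time zero, by the contraction of leaves.

Write $f_n=f(y_n)$ for $n\ge-k$, and $f_n=0$ otherwise. Eliminating $\delta_n=b\sum_{j\ge0}q^jr_{n-j}$ from (1), we find that bounded solutions are characterized by
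$$x=\Gamma(m^x-f),\qquad y=\Gamma(m^y-x-f). \tag{7}$$
Here $\Gamma=-(z-q)/P(z)$, that is,
$$(\Gamma e)_n=(1-B)\sum_{j\ge0}\lambda^{-j-1}e_{n+j}-B\sum_{j\ge1}\lambda'^{\,j-1}e_{n-j},\qquad B=\frac{q-\lambda'}{\lambda-\lambda'} .$$
For any bounded sequence $m$, Eq. (7) has a solution. This follows from the Schauder–Tychonoff theorem applied to the sequences with $|f_n|\le1/\pi$.

From (2) and $\lambda\lambda'=q$ we get $\lambda>3.2$, $\lambda'<1/\lambda$ and $0<B\le1/(\lambda+1)<0.24$. The two sums in $\Gamma$ thus have total weights at most $0.455(1-B)$ and $1.455B$. In the supremum norm,
$$\|\Gamma\|\le\frac1{\lambda-1}+B<0.695,\qquad \|1-\Gamma\|\le1+\frac2{\lambda^2-1}<1.22 .$$
In particular $\|(1-\Gamma)f\|<0.39$.

Let $r^*$ be the bounded solution of the *linear* system that has the given past windings, sits at the centre of the rectangle at time zero, and has $r_n^*=0$ for $n\ge1$. This requires real windings $m^*_n$ for $n\ge0$. They satisfy $m_n^*=q^n\delta_0^*$ for $n\ge1$, with $\delta_0^*$ uniformly bounded.

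We now round, leaving the past unchanged. For $n\ge0$, let $m_n^x$ be an even integer nearest to $m_n^{*x}$, and put $e=m^x-m^{*x}$. Then let $m_n^y$ be an even integer nearest to $m_n^{*y}+(\Gamma e)_n$, and put $e'=m^y-m^{*y}-\Gamma e$. Both windings vanish after a uniformly bounded time. We have $|e_n|,|e_n'|\le1$ for all $n$. For $n<0$ we have $e_n=0$ and $|e_n'|\le0.455/3.2<0.143$.

A solution of (7) with these windings satisfies
$$x-x^*=\Gamma e-\Gamma f,\qquad y-y^*=\Gamma e'-\Gamma(1-\Gamma)f .$$
For $n\ge1$ this gives $|x_n|<0.92$ and $|y_n|<0.97$. At time zero it gives $|x_0-x_0^*|<0.68$ and
$$|y_0-y_0^*|\le0.455(1-B)+0.143\cdot1.455B+0.39(0.455+B)<0.67 .$$
The rectangle has half-width $0.999$ and half-height at least $0.675$. So the solution starts inside it, is a true orbit of (1), and is good.

*Step 2: passage to small rectangles.*

We claim that if $J\in\mathcal R(\theta_0w)$, then $T_\varphi(J)$ contains a $2.96w\times2w$ rectangle.

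As such a rectangle is translated, the upper right corner of the bounding box of its preimage moves continuously. This corner stays within bounded distance of the preimage of the centre. By Brouwer's theorem it can be placed at the upper right corner of $J$. If $J$ rests on $y=-1$, we use lower corners instead.

Integrate Lemma 1(i) along preimages of segments. The preimage has width at most $1.48\theta_0w$, and its range of $y$ satisfies
$$\int(1.165+0.535\tau)\,dy\le2w .$$
Its height $l$ is thus at most $2w/1.165\le2\theta_0w$. If the range ends at $y=\pm1$, the mean of $\tau$ over it is
$$2+K\,\frac{\sin2\pi l}{2\pi l}\ge1.565,$$
because $(\sin t)/t>-0.2173$. In that case $l\le2w/2.002\le\theta_0w$. This proves the claim.

For $w\le1.35$, every $2.96w\times2w$ rectangle contains a translate by $2\mathbb Z^2$ of a member of $\mathcal R(w)$. Fix $\theta_1\in(\theta_0,1)$. If all members of $\mathcal R(w)$ contain good points on all leaves, then so do all members of $\mathcal R(\theta_1w)$. The gap between $\theta_0$ and $\theta_1$ supplies a margin of order $w$ at the new initial time. Finitely many repetitions reach any prescribed scale.

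*Step 3: changing the total winding.*

Take a good point in the middle third of the square. Add $(2,0)$ or $(0,2)$ to its winding at a late time $N'$, and solve (7) again. For $0\le n\le N'/2$ the two orbits lie on the same leaves and are within $C(0.86)^{N'/2}$ of each other.

For $n\ge N'/2$ the contribution of the old windings tends to zero as $N'$ grows. Every coefficient of $\Gamma$ is below $0.313$ in modulus. Hence
$$|r_n|\le0.626+0.695\cdot0.39+o(1)<0.95 .$$
For large $N'$ the new point is good and lies in the square. ∎

## IV. LOSS OF MEMORY

Starting from a pair of probability measure type ($\rho\ge0$, $\|\rho\|_1=1$), choose $m$ with probability $\|\rho_m\|_1$ and renormalize. This defines a Markov chain $\mathcal P_n$ of normalized pairs, which describes the particle conditioned on its past windings. Lemma 2 gives
$$\langle V(\mathcal P_n)\rangle\le\theta^nV(\mathcal P_0)+C. \tag{8}$$

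Call a pair *regular* if $\rho=1_Ue^\psi$, where $\operatorname{Lip}\psi\le\Lambda$ and $U$ is a finite intersection of images of open squares under diffeomorphisms of the plane. For a large fixed $\Lambda$, regularity is preserved by the chain.

**Lemma 4.** *Given $Z$ and $\epsilon>0$, there are $n$, $\kappa>0$ and a set $\mathcal A$ of normalized regular pairs with $U=\operatorname{int}Q$, such that the following hold.*

*(i) Any two members of $\mathcal A$ have leaves $\epsilon$-close in $C^1$ and densities $\epsilon$-close in $L^1$.*

*(ii) From every normalized regular pair with $V\le Z$, three itineraries of length $n$ lead into $\mathcal A$. Each has probability at least $\kappa$, and their total windings are related as in Lemma 3.*

*Proof.* Suppose $U$ contains no open square of side $\varepsilon$. Then for almost every $r\in U$, the function $1_U$ has variation at least one along the perimeter of the square of side $\varepsilon$ with lower left corner $r$. Otherwise that perimeter would lie in the closure of each Jordan domain defining $U$, and the open square would lie in $U$. Integrating over $r$ gives
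$$\operatorname{area}(U)\le2\varepsilon\int\big(|\partial_x1_U|+|\partial_y1_U|\big).$$
On $U$ we have $\rho\ge c/\operatorname{area}(U)$, and truncation does not increase variation. Hence $V(\rho)\ge c/\varepsilon$. A pair with $V\le Z$ therefore contains a square whose side depends only on $Z$.

Apply Lemma 3 to the middle third of this square, and follow one of the three orbits for $n\gg N$ steps. The winding-free step preserves leaves through the origin. By (6), the leaves along the orbit thus satisfy $|\varphi_i(0)|\le C\theta^{i-N}$.

Pull any point of $Q$ at time $n$ back along these leaves. It remains inside $Q$ during the last boundedly many steps, because
$$|T_{\varphi_i}^{-1}r|\le0.86|r|+C\theta^{i-N}.$$
At earlier times it is so close to the good orbit that it remains in $Q$ and ends in $U$. The final pair therefore covers $Q$. Its probability is bounded below because the Jacobians are bounded.

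The ratio of its density at two points is a product of Jacobian ratios over the last $j$ steps, times $1+O(0.86^j)$. By (6), the last $j$ leaves become independent of the starting pair as $n\to\infty$. Taking $j$ and then $n$ large proves (i). ∎

For a finite family $\nu$ of signed pairs, let $V(\nu)$ and $|\nu|_1$ be the sums of $V(\rho)$ and $\|\rho\|_1$. Let $\|\nu\|_n$ be the supremum over $l\ge n$ of the total variation norm of the signed distribution of
$$(m_n,\dots,m_{l-1},r_l).$$
Clearly $\|\nu\|_n\le|\nu|_1$. A *dipole* is a difference $(\varphi,\rho)-(\tilde\varphi,\rho)$.

**Lemma 5.** *Consider a dipole whose leaves are at small $C^1$ distance $\epsilon$. At each time $l$, its evolution is a sum of dipoles and of the evolutions of families $\nu_1,\dots,\nu_l$. The two halves of each dipole have the same winding history. The family $\nu_k$ is created at time $k$, has total mass zero, and satisfies*
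$$V(\nu_k)\le CV(\rho),\qquad |\nu_k|_1\le C\epsilon\,\theta^kV(\rho).$$
*In particular, the original dipole has $\|\cdot\|_0\le C\epsilon V(\rho)$.*

*Proof.* The maps $T_t=T_\varphi+t(\tilde\varphi-\varphi)$, $0\le t\le1$, are diffeomorphisms with uniform bounds. The push-forwards $\varrho_t$ of $\rho$ obey
$$\partial_t\varrho_t=-\operatorname{div}\big[\varrho_t\,(\tilde\varphi-\varphi)\circ T_t^{-1}\big].$$
Hence $\sum_m\|\rho_m-\tilde\rho_m\|_1\le C\epsilon V(\rho)$. After one step the dipole becomes
$$\sum_m\big[(\varphi_m,\rho_m)-(\tilde\varphi_m,\rho_m)\big]+\sum_m(\tilde\varphi_m,\rho_m-\tilde\rho_m).$$
All these windings are allowed for $\tilde\varphi$, since the leaves are close. The second sum is $\nu_1$. Repeat with the first sum, using (6) and Lemma 2. The dipoles surviving at time $l$ cancel in the distribution of $(m_0,\dots,m_{l-1},r_l)$. ∎

**Lemma 6.** *Let $\beta(n)$ be the supremum of $\|\nu\|_n$ over families of total mass zero with $V(\nu)\le1$. Then $\beta(n)\le C\vartheta^n$.*

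*Proof.* We first show that $\beta(n)\to0$. Averaging the densities on a grid of side $\varepsilon$ changes them by at most $C\varepsilon$ in $L^1$. The positive and negative parts then have equal, bounded mass. Both are mixtures of normalized regular pairs with $V\le C/\varepsilon$. It suffices to compare two such pairs.

Run their chains independently. By (8), the means of $V$ stay below some constant $C_\varepsilon$. Choose $Z$ and $\epsilon$, take $n$, $\kappa$ and $\mathcal A$ from Lemma 4, and consider $L$ consecutive blocks of length $n$.

By Markov's inequality, with probability at least $1-4C_\varepsilon/Z$ both chains have $V\le Z$ at the start of at least half the blocks. In each such block, they end together in $\mathcal A$ with conditional probability at least $\kappa^2$. Once this happens, their futures differ by at most $C\epsilon$, by Lemmas 4 and 5. Thus
$$\beta(Ln)\le C\big[\varepsilon+\epsilon+C_\varepsilon/Z+(1-\kappa^2)^{L/2}\big].$$
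Choose $\varepsilon$, then $\epsilon$ and $Z$, and finally $L$. Since $\beta$ is nonincreasing, it tends to zero.

To obtain the rate, evolve $\nu$ for $2j$ steps and group the pairs by their last $j$ windings. Within a group the leaves are $C\theta^j$-close. Move all densities in each group to one of its leaves and add them. This gives a family $\nu_0$ of mass zero with $V(\nu_0)\le C$ and $|\nu_0|_1\le\beta(j)$. The difference is a sum of dipoles of bounded total $V$.

By Lemma 5 we obtain families $\nu_k$, $k\ge0$, created at times $2j+k$, with
$$V(\nu_k)\le C,\qquad |\nu_k|_1\le\epsilon_j\theta^k,\qquad \epsilon_j=C\big(\beta(j)+\theta^j\big)\to0 .$$
After $j+k$ further steps, Lemma 2 bounds the variation of $\nu_k$ by $C\epsilon_j\theta^k$. Setting $\beta=1$ at negative arguments, we get
$$\beta(n)\le C\epsilon_j\sum_{k\ge0}\theta^k\,\beta(n-3j-2k),\qquad n\ge2j .$$
Fix $j$ so that the coefficients sum to less than $1/2$. Then fix $\vartheta<1$ so that $C\epsilon_j\sum_k\theta^k\vartheta^{-3j-2k}\le1$. Induction on $n$ finishes the proof. ∎

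*Proof of part (a).* Slicing by the planes $\delta=S_0r+\sigma$ writes a cloud as a mixture of normalized pairs with finite mean $V$. By (8), this mean stays bounded in time. Lemma 6 extends to such mixtures by integration.

By (6), the state at time $n$ is determined within $C\theta^j$ by $r_n$ and the preceding $j$ windings. Apply Lemma 6 to a cloud and its time translates, with $j=\lfloor n/2\rfloor$. Averages of Lipschitz functions converge exponentially, to a measure $\mu$ on $\bar\Omega$. The same lemma shows that $\mu$ does not depend on the cloud.

The densities of $r_n$ and of $M(r_n)+\delta_n$ have uniformly bounded variation. So the position marginal of $\mu$ has a density, and $\mu$ gives no mass to the discontinuities. It follows that $\mu$ is invariant and that probabilities of finite winding words converge. For every normalized pair $\mathcal P$ we obtain
$$\big\|\operatorname{Law}_{\mathcal P}(m_n,m_{n+1},\dots)-\operatorname{Law}_\mu(m_0,m_1,\dots)\big\|_{TV}\le C\vartheta^nV(\mathcal P). \tag{9}$$
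The same bound holds for the law of $r_n$.

Condition on the past, use (8) and (9), and pass to the stationary limit. The stationary winding sequence is then strongly mixing at an exponential rate, and hence ergodic. By (9), almost every particle of a cloud has the stationary word frequencies. Since $T_\varphi^{-1}$ contracts, the windings $m_{n-j},\dots,m_{n+j}$ determine the state at time $n$ within $C\theta^j$. This gives convergence of time averages.

Finally, start from a regular pair. For large $Z$, (8) gives $V(\mathcal P_k)\le Z$ with probability at least $1/2$, for every $k$. By Lemma 4, the position density $n$ steps later has a positive lower bound on $Q$ that is independent of $k$. Let $k\to\infty$. ∎

## V. RECURRENCE TIME STATISTICS

*Proof of part (b).* A long winding word locates the state at its midpoint to any desired accuracy. Hence there is a word of positive stationary probability whose occurrence forces a visit to $O$.

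Divide time into blocks of length $n$, and look for this word at the end of each block. Let $\pi_k$ be the probability of failure in the first $k$ blocks. Let $v_k$ be the expectation of $V(\mathcal P_{kn})$ times the indicator of that event. Equations (9) and (8) give
$$\pi_{k+1}\le(1-c)\pi_k+C\vartheta^nv_k,\qquad v_{k+1}\le C\pi_k+\theta^nv_k ,$$
with $c$ and $C$ independent of $n$. For large $n$ the coefficient matrix has spectral radius below one, so $\pi_k$ decays exponentially. The bound is uniform over time translates of the cloud, and therefore holds for $\mu$ as well. ∎

Conditioning on $O$ bounds the complementary cumulative distribution of return times by $Ce^{-cn}/\mu(O)$. By part (a), this covers every box of the configuration space. It also covers every four-dimensional open box of positive measure. These are the two kinds of recurrence examined in Ref. [3], and neither can have a power-law tail in region (2).

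## VI. DIFFUSION

### A. Normal diffusion

*Proof of part (c).* The reflection $(r,\delta)\mapsto(-r,-\delta)$ commutes with (1) away from the discontinuities. By uniqueness $\mu$ is symmetric, so $\langle m_0\rangle_\mu=\langle r_0\rangle_\mu=0$. Equation (9) gives $|\langle m_j\rangle|\le C\vartheta^j$, and hence $\langle R_n\rangle=O(1)$.

Conditioning at time $i+1$ gives, for $j\ge i$,
$$|\langle m_im_j^T\rangle|+|\langle m_ir_j^T\rangle|\le C\vartheta^{j-i},$$
and the same bound passes to $\mu$. Combining this with (9) yields
$$\big|\langle m_im_j^T\rangle-\langle m_im_j^T\rangle_\mu\big|\le C\min(\vartheta^i,\vartheta^{j-i}),$$
which is summable over $i\le j$. Therefore $\operatorname{Cov}(R_n)=n\Sigma+O(1)$, with the exponentially convergent Green–Kubo series
$$\Sigma=\langle m_0m_0^T\rangle_\mu+\sum_{k\ge1}\langle m_0m_k^T+m_km_0^T\rangle_\mu . \tag{10}$$

A bounded, centred, stationary sequence in $\mathbb R^2$ with exponentially decaying strong mixing coefficients obeys the invariance principle with covariance (10) [12]. This gives Brownian convergence under $\mu$. Equation (9) transfers it to any cloud, after discarding the first $\lfloor n^{1/4}\rfloor$ steps.

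It remains to show that $\Sigma$ is positive definite. Suppose $e^T\Sigma e=0$ for a Euclidean unit vector $e$. For a normalized pair define
$$g(\mathcal P)=\sum_{j\ge0}\langle e\cdot m_j\rangle_{\mathcal P}.$$
By (9), $|g(\mathcal P)|\le CV(\mathcal P)$. Starting from a regular pair, the process
$$N_k=e\cdot(m_0+\dots+m_{k-1})+g(\mathcal P_k)$$
is a martingale. Its first term has bounded second moment, by the covariance estimate. Its second term has bounded first absolute moment, by (8). Hence $N_k$ converges almost surely.

Choose $Z$ so that $V(\mathcal P_k)\le Z$ with probability at least $1/2$ for all $k$, and apply Lemma 4. By Lemma 5 and (9), the oscillation of $g$ on $\mathcal A$ is at most $C\sum_j\min(\epsilon,\vartheta^j)$. For small $\epsilon$ this is below $0.4$.

Two of the three itineraries in Lemma 4 have total windings whose components along $e$ differ by at least $\sqrt2$. Their martingale increments thus differ by at least one. Consequently
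$$\operatorname{Prob}\big(|N_{k+n}-N_k|\ge\tfrac12\big)\ge\kappa/2\qquad\text{for every }k,$$
which contradicts convergence. ∎

In the notation of Ref. [3], $\eta=1$ exactly and $D=\operatorname{tr}\Sigma>0$.

### B. Ballistic transport

On the aerosol side the embedding has attracting analogues of the accelerator modes of the standard map [13]. For each integer $k\ge1$, let $A_k>1$ solve
$$\frac{3A}4+\frac1\pi\Big(1+\frac1A\Big)=2k .$$

**Proposition 2.** *Let $K=2$. Each curve $e^\gamma=1+(1-\alpha)/A_k$, $0<\alpha<1$, has an open neighbourhood in which the uniform cloud on $\Omega$ has variance between $cn^2$ and $Cn^2$ for large $n$.*

*Proof.* On the curve, $r=(-1/(\pi A_k),\,3/4)$ and $\delta=-A_kr$ is a fixed point of (1) with winding $(0,-2k)$. It lies in the interior of $\Omega$. Since $f'(3/4)=0$, its multipliers are the roots of $P$, each taken twice. They lie inside the unit circle, because $q<1$ and $P(\pm1)>0$.

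This sink and its mirror image persist at nearby parameters. Their basins have positive volume and opposite nonzero velocities, which gives the lower bound. The upper bound follows from (11) below. ∎

## VII. JUMPS IN THE INITIAL TRANSIENT

The jump in the cover space is
$$R_{n+1}-R_n=\big(f(y_n)+\delta_n^x,\ x_n+f(y_n)+\delta_n^y\big).$$
For all $\alpha$ and $\gamma>0$, and from the first step onwards,
$$|R_{n+1}-R_n|\le1+\frac1\pi+\max(\delta_*,|\delta_0|). \tag{11}$$
The jump distribution of a cloud thus has bounded support. The Lévy envelope fitted in Ref. [3] can describe only a finite range of lengths, and $\eta$ can never exceed two.

## VIII. CONCLUSIONS

The link between mixing, exponential recurrence and normal diffusion, observed numerically in Ref. [3], is now proved in region (2). The result also goes beyond what a fitted exponent can show. No competing attractor has a basin of positive volume, and the correction to linear growth of the covariance is bounded. Diffusion occurs in every direction, and the whole path has a Brownian limit.

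The constants in (2) come from estimates that can be checked by hand, and are not claimed to be optimal. Within the window $0<\alpha<3$, $0<\gamma<1$ of Ref. [3], they cover only the corner with light bubbles and weak dissipation. Proposition 1 excludes periodic attractors, and unstable dimension variability among periodic orbits, in a larger region. That region includes the other mixing example, $(2.8,0.4)$, but we have not proved diffusion there. The subdiffusion and power-law recurrences reported for the chaotic structure regime also remain open.
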